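\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tV}{{\tt V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\im}{{\tt im}}
\newcommand{\id}{{\tt id}}
\newcommand{\pr}{{\tt pr}}
\newcommand{\inter}{{\tt int}}
\newcommand{\Hom}{{\tt Hom}}
\newcommand{\hocolim}{{\tt hocolim}\:}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\def\hB{\hspace*{\fill}$\Box$\par\medskip}

\title{Fibrewise bordism and uniqueness of push-forwards in smooth cohomology theories}
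\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give axioms for the push-forward in a smooth extension of a generalized cohomology theory. For rationally even theories and the usual tangential structures they determine the push-forward. The decisive axiom is the bordism formula. Functoriality is not assumed.

We also prove a Pontrjagin-Thom theorem for bundles of closed manifolds of dimension different from $2$ and $4$. It implies that the Miller-Morita-Mumford classes are the only additive real characteristic classes which vanish on fibrewise boundaries. In dimension $2$ this fails.
\end{abstract}

\tableofcontents

\section{Axioms}

Bunke and Schick \cite{BS10} showed that the different models of the smooth extension $\hat E$ of a rationally even cohomology theory $E$ are isomorphic, together with their products. Most of these models carry a third structure, a push-forward $\hat p_!\colon\hat E^*(W)\to\hat E^{*-d}(B)$ for suitably oriented bundles $p\colon W\to B$ of closed $d$-manifolds. The present paper is about the uniqueness of this structure.

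The motivating example is smooth $K$-theory. If $B$ is a point and $d$ is odd, then the push-forward of a vector bundle with connection is an element of $\R/\Z$. In the Dirac operator model it is a reduced $\eta$-invariant. In a homotopy theoretic model it is computed from an embedding of $W$ into a sphere. That the two agree is an index theorem.

In this paper manifolds are compact and may have a boundary. Let $E$ be a multiplicative cohomology theory represented by a ring spectrum $\bE$. We put $\tV:=E^*\otimes\R$ and write $\ch\colon E^*\to H^*(-;\tV)$ for the canonical transformation. The theory is \textbf{rationally even} if $\tV$ vanishes in odd degrees. We fix a smooth extension with integration $(\hat E,R,I,a,\int)$ in the sense of \cite{BS10}. Thus $R$ sends $\hat E^*(M)$ to closed $\tV$-valued forms, $R(\hat x)$ represents $\ch(I(\hat x))$, we have $R\circ a=d$, and
$$E^{*-1}(M)\stackrel{\ch}{\to}\Omega^{*-1}(M,\tV)/\im(d)\stackrel{a}{\to}\hat E^*(M)\stackrel{I}{\to}E^*(M)\to0$$
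is exact. The integration $\int\colon\hat E^{*+1}(S^1\times M)\to\hat E^*(M)$ is compatible with $R$, $I$ and $a$. The map $a$ identifies
$$C^k(M):=H^{k-1}(M;\tV)/\im(\ch)$$
with $\ker(R)\cap\ker(I)\subseteq\hat E^k(M)$.

We fix an integer $d\ge1$ and a fibration $\cX\to BSO$, where $\cX$ is connected and has the homotopy type of a $CW$-complex with finite skeleta. A \textbf{structure} on a vector bundle is a lift of its stable classifying map to $\cX$. Bundles of rank $m$ with a structure are classified by
$$X_m:=\cX\times_{BSO}BSO(m)\ ,$$
and we write $\theta_m$ for the universal bundle on $X_m$.

\begin{ddd}
A \textbf{family} is a smooth bundle $p\colon W\to B$ of closed $d$-manifolds with a structure on its vertical tangent bundle. A \textbf{zero bordism} of $W$ is a smooth bundle $Z\to B$ of compact $(d+1)$-manifolds, with a structure on its vertical tangent bundle, whose fibrewise boundary is $W$.
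\end{ddd}
The reversed family $\bar W$ is defined by $\partial([0,1]\times W)=W\sqcup\bar W$. Families $W,W'$ over $B$ are \textbf{bordant} if $W\sqcup\bar W'$ has a zero bordism. A bundle $\xi\to B$ of rank $d$ with a structure gives the \textbf{sphere family} $S(\R\oplus\xi)=\partial D(\R\oplus\xi)$.

Whenever we discuss push-forwards we assume that an $E$-orientation of $\cX$ is given. It provides natural Thom classes and the topological push-forward $p_!\colon E^*(W)\to E^{*-d}(B)$. A smooth push-forward depends in addition on geometric data, about which we need very little. We suppose that every family, and every zero bordism over a closed base, has a non-empty set of \textbf{geometries}, and that a geometry determines a closed $\tV$-valued form $A$ of degree zero on the total space. Geometries and their forms can be pulled back, restricted to unions of components, and restricted from a zero bordism to its boundary. Any two geometries on $W$ must occur as the restrictions of one geometry on $S^1\times W$ to two points of $S^1$.

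For example, let $E=K$ and $\cX=BSpin^c$. A geometry consists of a vertical metric, a horizontal distribution and a $Spin^c$-connection, all of product type near a fibrewise boundary. Then $A=\hat A\wedge e^{c_1/2}$.

\begin{ddd}\label{push}
A \textbf{push-forward} assigns to every family $p\colon W\to B$ with a geometry a homomorphism $\hat p_!\colon\hat E^*(W)\to\hat E^{*-d}(B)$ with the following properties.
\begin{enumerate}
\item[P.1] $I\circ\hat p_!=p_!\circ I$, $\ R(\hat p_!\hat x)=\int_{W/B}A\wedge R(\hat x)$, and $\hat p_!a(\omega)=a(\int_{W/B}A\wedge\omega)$.
\item[P.2] It is compatible with pull-back along smooth maps $B'\to B$.
\item[P.3] $\int\circ\,\widehat{(\id_{S^1}\times p)}_!=\pm\,\hat p_!\circ\int$.
\item[P.4] The push-forward along $W_0\sqcup W_1$ is the sum of the push-forwards along $W_0$ and $W_1$.
\item[P.5] If $B$ is closed, $Z$ is a zero bordism of $W$ whose geometry restricts to that of $W$, and $\hat y\in\hat E^*(Z)$, then
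$$\hat p_!(\hat y_{|W})=\pm\,a\Big(\int_{Z/B}A\wedge R(\hat y)\Big)\ .$$
\end{enumerate}
\end{ddd}
The signs are those dictated by the topological push-forward and by Stokes' theorem. All that matters below is that they are fixed once and for all.

Push-forwards were constructed by homotopy theory in \cite{HS}, by local index theory in \cite{BS09}, and by composition of cycles in \cite{BSSW}. For ordinary cohomology, B\"ar and Becker \cite{BB} proved uniqueness using only naturality and the compatibility with forms. This does not extend to $K$-theory, as we will see in Section \ref{exotic}. Freed and Lott \cite{FL} proved that the analytic and the topological push-forward in smooth $K$-theory agree. Their proof uses the embedding formula for $\eta$-invariants of Bismut and Zhang. Bordism arguments for comparisons of this type appear in \cite{Kl} and \cite{Bu10}. For topological transfers and Gysin maps there are axiomatic characterizations in \cite{BeS} and \cite{CK}, with different axioms.

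The bordism formula leads to a question in differential topology: which invariants of families vanish on fibrewise boundaries? Bordism of families was introduced by Shih \cite{Sh} with a view to the index theorem. The known real invariants are the Miller-Morita-Mumford classes
$$\kappa_u(W):=\int_{W/B}\ell^*u\in H^k(B;\R)\ ,\qquad u\in H^{k+d}(X_{d+1};\R)\ ,$$
where $\ell\colon W\to X_{d+1}$ classifies $\R\oplus T^vW$. Giansiracusa and Tillmann \cite{GT} showed that they vanish on boundaries. They come from the Pontrjagin-Thom class
$$\alpha(W)\in\MT^1(B)\ ,$$
where $\MT$ is the Thom spectrum of $-\theta_{d+1}$. Related questions about the characteristic numbers of bundles are answered in \cite{CCG} and \cite{GRW14}. There the Miller-Morita-Mumford classes are given from the start, whereas we ask whether other invariants exist.

We now state our results.

\begin{theorem}[Thm. \ref{unique}]
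Two push-forwards which agree on sphere families are equal. If $E$ is rationally even and $H_{odd}(X_d;\Q)=0$, then there is at most one push-forward.
\end{theorem}
The condition on $X_d$ holds for all $d$ if $\cX$ is $BSO$, $BSpin$, $BSpin^c$ or $BU$. So the theorem covers complex and real $K$-theory, the corresponding bordism theories, and the rationally even theories which they orient. Its proof is elementary. It uses the linearity of $\hat p_!$ and axiom P.3.

For invariants which are not linear in a cohomology class one needs an analogue of Thom's theorem. We call a map $f\colon K\to B$ \textbf{stably split} if $\Sigma^\infty_+f$ has a right inverse. Then $f^*$ is split injective in every cohomology theory. We call a map $g\colon K\to L$ of connected spaces \textbf{stably trivial} if $\Sigma^\infty g\simeq0$. Then, in every cohomology theory, $g^*$ factors over the restriction to a point.

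\begin{theorem}[Thm. \ref{PT}]
Let $d\neq2,4$, and let $W$ be a family over a connected manifold $B$. Then $\alpha(W)=0$ if and only if there is a stably split map $f\colon K\to B$ from a connected manifold with the following property.
\begin{enumerate}
\item If $d$ is odd, then $f^*W$ has a zero bordism.
\item If $d$ is even, then $f^*W$ is bordant to $g^*W'$, where $g\colon K\to L$ is stably trivial and $W'$ is a family over $L$ with null-bordant fibres.
\end{enumerate}
\end{theorem}

A \textbf{bordism invariant} with values in a homotopy invariant functor $U$ is a rule $W\mapsto c(W)\in U(B)$ which is compatible with pull-back, is additive under disjoint union, and vanishes if $W$ has a zero bordism.

\begin{theorem}[Cor. \ref{depends}, Thm. \ref{MMM}]
Let $d\neq2,4$. A bordism invariant with values in a generalized cohomology theory depends only on $\alpha(W)$. The bordism invariants with values in $H^k(-;\R)$ are exactly the classes $\kappa_u$.
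\end{theorem}
For oriented bundles these are the fibre integrals of polynomials in the Pontrjagin classes. Thus the theorem is the converse of the vanishing theorem of \cite{GT}.

\begin{theorem}[Thm. \ref{nonlinear}]
Let $d\ge6$ and $k$ be even, let $E$ be rationally even, and assume $H_{odd}(X_d;\Q)=0$. A natural and additive $\hat E^k$-valued invariant of families with geometry is determined by its curvature, its underlying class and its values on boundaries.
\end{theorem}

The last three theorems rest on the stable homology theorems of Galatius and Randal-Williams \cite{GRW} and of Lobo Fernandes \cite{LF}, which we recall in Section \ref{secPT}. In Section \ref{exotic} we use modular curves to construct further bordism invariants for $d=2$. We leave the case $d=4$ of these three theorems open.

\section{Localization of operations}

Let $F$ be a cohomology theory, and let $U$ be the cokernel of a transformation $U''\to U'$ of cohomology theories, all represented by spectra. The main example is $F=E$ and $U=C$. The functor $U$ is defined on pairs of spaces. It inherits homotopy invariance, excision, the coboundary $\delta$, and the integration $\int$ over $S^1$. It need not have long exact sequences.

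\begin{ddd}
An \textbf{operation} is a collection of homomorphisms $\Delta_W\colon F^*(W)\to U^{*-d}(B)$, one for every family $W\to B$, such that
\begin{enumerate}
\item[O.1] $\Delta$ is compatible with pull-back,
\item[O.2] $\int\Delta_{S^1\times W}(x)=\pm\Delta_W(\int x)$,
\item[O.3] $\Delta_{W_0\sqcup W_1}(x)=\Delta_{W_0}(x_{|W_0})+\Delta_{W_1}(x_{|W_1})$,
\item[O.4] $\Delta_W(y_{|W})=0$ if $B$ is closed, $Z$ is a zero bordism of $W$, and $y\in F^*(Z)$.
\end{enumerate}
\end{ddd}

We note three simple consequences. First, $\Delta_W$ does not change under a homotopy of the structure. To see this, run the homotopy back and forth to get a family over $S^1\times B$, and use O.1. Second, over a closed base the cylinder shows that $\Delta_{\bar W}=-\Delta_W$. Third, an operation which vanishes over closed bases is zero. Indeed, the inclusion $i$ of $B$ into its double has a smooth left homotopy inverse $r$, and $\Delta_W(x)=i^*\Delta_{r^*W}(r^*x)$.

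\begin{lem}\label{section}
Assume that $\Delta$ vanishes on sphere families. Let $W$ be a family over a closed manifold $B$ with a section $s$. If $x\in F^*(W)$ vanishes on $W\setminus s(B)$, then $\Delta_W(x)=0$.
\end{lem}
\proof
The submanifold $\{0\}\times s(B)$ of $[-1,1]\times W$ has the normal bundle $\R\oplus\xi$, where $\xi:=s^*T^vW$. Let $Z$ be the complement of a small open fibrewise tubular neighbourhood of it. Up to a homotopy of structures, $Z$ is a zero bordism of $W\sqcup\bar W\sqcup\bar S$ with $S:=S(\R\oplus\xi)$.

Let $O:=[-1,1]\times(W\setminus s(B))$. The complement of $\{0\}\times s(B)$ is the union of the open sets
$$O_+:=O\cup\big((0,1]\times W\big)\ ,\qquad O_-:=O\cup\big([-1,0)\times W\big)\ ,$$
and their intersection is $O$. The classes $\pr_W^*x$ on $O_+$ and $0$ on $O_-$ agree on $O$. By the Mayer-Vietoris sequence they are the restrictions of a class on the union. We obtain $y\in F^*(Z)$ which restricts to $x$ on $\{1\}\times W$ and to $0$ on $\{-1\}\times W$. Now O.3 and O.4 give
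$$0=\Delta_W(x)+\Delta_{\bar W}(0)-\Delta_S(y_{|S})=\Delta_W(x)\ .$$
\hB

A general class is not supported on a section. The next proof shows that it can be deformed into such a class if we enlarge the base. The device is the linking map which is familiar from Alexander and Atiyah duality.

\begin{theorem}\label{local}
An operation which vanishes on sphere families is zero.
\end{theorem}
\proof
Let $B$ be closed and $x\in F^k(W)$. We write $D:=D^{N+1}$ for the unit disc and $S^N$ for its boundary. For large $N$ we embed $W$ fibrewise into $B\times\inter(D)$ so that all fibres lie in the hyperplane $\R^N\times\{0\}$. For small $\epsilon>0$ the closed fibrewise $\epsilon$-neighbourhood $T$ of $W$ is a tubular neighbourhood contained in $B\times\inter(D)$. Let $\pi\colon T\to W$ be the nearest point projection. The manifold
$$Y:=(B\times D)\setminus\inter(T)$$
has the boundary $(B\times S^N)\sqcup\partial T$. We pull the family back to $Y$. On its total space we have the map
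$$\lambda\colon Y\times_BW\to S^N\ ,\qquad\lambda(y,w):=\frac{y-w}{|y-w|}\ .$$
Let $\sigma x\in F^{k+N}(S^N\times W)$ be the $N$-fold suspension of $x$. It vanishes on $(S^N\setminus\{e\})\times W$, where $e:=(0,\dots,0,1)$. We define
$$u:=(\lambda,\pr_W)^*\sigma x\ ,\qquad v:=\Delta_{Y\times_BW}(u)\in U^{k+N-d}(Y)\ ,$$
and compute $v$ on the two parts of the boundary.

Let $y\in\partial T$ and $\lambda(y,w)=e$. Then $y=w+te$ for some $t>0$. Since the fibre of $W$ lies in the hyperplane orthogonal to $e$, this forces $w=\pi(y)$. Hence the restriction of $u$ to $\partial T\times_BW$ vanishes outside the image of the section $y\mapsto(y,\pi(y))$. By O.1 and Lemma \ref{section} we have
\begin{equation}\label{inner}
v_{|\partial T}=0\ .
\end{equation}

Over $B\times S^N$ the maps $(y,w)\mapsto(y-tw)/|y-tw|$, $t\in[0,1]$, form a homotopy from the projection to $\lambda$. Therefore
\begin{equation}\label{outer}
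v_{|B\times S^N}=\Delta_{S^N\times W}(\sigma x)\ .
\end{equation}

We now compare the two. Under the excision isomorphism $U^*(B\times D,Y)\cong U^*(T,\partial T)$ the class $\delta v$ corresponds to $\delta(v_{|\partial T})$. It thus vanishes by (\ref{inner}). If we restrict it to the pair $(B\times D,B\times S^N)$, then we get $\delta(v_{|B\times S^N})=0$. The long exact sequences of this last pair in $U'$ and $U''$ break up into short exact sequences, which are split compatibly by the choice of a point of $S^N$. So they remain exact on passing to $U$. It follows that the class (\ref{outer}) is pulled back from $B$.

Finally let $q\colon(S^1)^N\to S^N$ be a smooth map of degree one. The $N$-fold iterated integration sends $(q\times\id_W)^*\sigma x$ to $\pm x$, and it annihilates classes which are pulled back from $B$. By O.1, O.2 and (\ref{outer}) we conclude that
$$\Delta_W(x)=\pm\int\dots\int(\id_B\times q)^*(v_{|B\times S^N})=0\ .$$
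\hB

One can apply this with $F=U=K$ to the difference of the analytic and the topological index. It reduces the Atiyah-Singer theorem for families of Dirac operators to the case of sphere families, by means of the bordism invariance of the index and its compatibility with suspension.

\section{Uniqueness of the push-forward}

The following parity argument is a compact version of the one used in \cite{BS10}.

\begin{lem}\label{parity}
Let $Q$ be a space with $H_{odd}(Q;\Q)=0$. Every map from a manifold $B$ to $Q$ factors, up to homotopy, over a smooth map $h\colon B\to M$ to a manifold such that $h$ induces zero on $H_{odd}(-;\Q)$. If $E$ is rationally even and $k$ is even, then $h^*\colon C^k(M)\to C^k(B)$ is zero.
\end{lem}
\proof
We can assume that $Q$ is a $CW$-complex. The finite-dimensional space $H_{odd}(B;\Q)$ maps to zero in $Q$. Hence it maps to zero in a finite subcomplex which contains the image of $B$. We replace this subcomplex by a homotopy equivalent manifold with boundary $M$. Under the additional assumptions
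$$H^{k-1}(M;\tV)=\prod_{s\ odd}\Hom(H_s(M;\Q),\tV^{k-1-s})\ ,$$
so that $h^*$ is already zero on this group.
\hB

\begin{lem}\label{difference}
The difference of two push-forwards $\hat p_!,\hat p_!'$ is of the form $a\circ\Delta_W\circ I$ for an operation $\Delta_W\colon E^*(W)\to C^{*-d}(B)$.
\end{lem}
\proof
By P.1 the difference annihilates $\im(a)$ and has values in $\ker(R)\cap\ker(I)$. It therefore comes from a homomorphism $\Delta_W$ as stated. Two geometries on $W$ are restrictions of one geometry on $S^1\times W$. By P.2 and the homotopy invariance of $C$, the map $\Delta_W$ is thus independent of the geometry.

The properties O.1, O.2 and O.3 follow from P.2, P.3 and P.4. For O.4 we choose a geometry on $Z$ and a lift $\hat y$ of $y$. By P.5 the two push-forwards have the same value on $\hat y_{|W}$.
\hB

\begin{theorem}\label{unique}
Two push-forwards which agree on sphere families are equal. If $E$ is rationally even and $H_{odd}(X_d;\Q)=0$, then there is at most one push-forward.
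\end{theorem}
\proof
The first assertion follows from Lemma \ref{difference} and Theorem \ref{local}. For the second we must show that $\Delta$ vanishes on a sphere family $p\colon S=S(\R\oplus\xi)\to B$. As before, we can assume that $B$ is closed.

The bundle $S$ is the fibrewise one-point compactification of $\xi$. Let $\tau\in E^d(S)$ be the pull-back of the Thom class of $\xi$. Every class on $S$ has the form $p^*y_0+\tau\cup p^*y$. The first summand extends over the disc bundle, so it is annihilated by $\Delta_S$. It remains to consider
$$\phi(\xi,y):=\Delta_S(\tau\cup p^*y)\in C^m(B)\ ,\qquad y\in E^m(B)\ .$$
This expression is defined for all manifolds $B$. It is natural, and it depends only on the homotopy class of the classifying map
$$(\xi,y)\colon B\to X_d\times\Omega^\infty\Sigma^m\bE\ .$$

Let $m$ be even. Each component of $\Omega^\infty\Sigma^m\bE$ is homotopy equivalent to a connected $H$-space whose rational homotopy lives in even degrees. Its odd rational homology therefore vanishes. By Lemma \ref{parity} we can write $(\xi,y)=h^*(\xi',y')$ with $h^*=0$ on $C^m$. Hence $\phi(\xi,y)=h^*\phi(\xi',y')=0$.

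If $m$ is odd, then we write $y=\int y'$ with $y'\in E^{m+1}(S^1\times B)$. By O.2 and the even case we get $\phi(\xi,y)=\pm\int\phi(\pr_B^*\xi,y')=0$.
\hB

Let us check the hypothesis on $X_d$ in the examples. For $\cX=BSO$, $BSpin$, $BSpin^c$ or $BU$ the ring $H^*(\cX;\Q)$ is even and is a free module over $H^*(BSO;\Q)$. Hence
$$H^*(X_d;\Q)\cong H^*(\cX;\Q)\otimes_{H^*(BSO;\Q)}H^*(BSO(d);\Q)$$
is even, too.

Suppose that $\hat E$ is multiplicative and carries the canonical integration of \cite[Sec. 4]{BS10}. Then P.3 follows from P.1, P.2 and the projection formula. Indeed, every class on $S^1\times W$ is a sum $\pr_W^*\hat u+\hat e\times\hat y+a(\rho)$, where $\hat e\in\hat E^1(S^1)$ is the class which defines the integration. On the three summands P.3 follows from P.2, the projection formula and P.1, respectively.

For the Dirac operator model the pull-back, projection and bordism formulas are proved in \cite{BS09}. For the push-forward defined by smooth Thom classes we refer to \cite{HS,Bu12,Ya}. The equality of the two, which is the index theorem of \cite{FL}, is thus a formal consequence of these properties. In the same way, every push-forward covered by Theorem \ref{unique} is functorial as soon as one functorial push-forward exists.

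\section{The Pontrjagin-Thom theorem for families}\label{secPT}

Let $\cC_m$ be the topological category whose objects are closed $(m-1)$-manifolds and whose morphisms are $m$-dimensional bordisms, all embedded and equipped with $\theta_m$-structures. By \cite{GMTW} there is an equivalence $B\cC_{d+1}\simeq\Omega^{\infty-1}\MT$. A family $W\to B$ gives, after a fibrewise embedding, a map from $B$ to the space of objects of $\cC_{d+1}$. The resulting map $B\to B\cC_{d+1}$ represents $\alpha(W)$. The class $\alpha$ is a bordism invariant \cite{GT}.

We also need the category $\cC^\partial_{d+1}$ of manifolds with boundary \cite{Ge,LF}, for the pair of structures $(X_{d+1},X_d)$. Its objects are compact $d$-manifolds. The boundary of a morphism $Z$ is the union of its source, its target, and a free part $\partial^hZ$. The category $\cC_{d+1}$ is the subcategory of closed objects and of morphisms with $\partial^hZ=\emptyset$. Taking the free boundary defines a functor $\partial^h\colon\cC_{d+1}^\partial\to\cC_d$.

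For an object $P$ of one of these categories let $\Omega(P)$ be the space of paths from $\emptyset$ to $P$ in the classifying space. A morphism $\emptyset\to P$ determines a point of $\Omega(P)$. A morphism $P\to P'$ induces an equivalence $\Omega(P)\to\Omega(P')$. Recall that a map is \textbf{acyclic} if its homotopy fibres have the integral homology of a point. We use the following two theorems.

\begin{theorem}[{\cite[Thm. 1.5]{GRW}}]\label{GRW}
Let $m=2n\ge2$, and let $P$ be an object of $\cC_m$ with a chosen disc. Let $\cN(P)$ be the space of morphisms $Z\colon\emptyset\to P$ for which $Z\to X_m$ is $n$-connected. Consider a sequence of morphisms $H_i\colon P_i\to P_{i+1}$ with $P_0=P$, where $H_i$ is the connected sum, formed over the disc, of a cylinder with $S^n\times S^n$ and carries an admissible structure. If $\cN(P)\neq\emptyset$, then
$$\hocolim\cN(P_i)\to\hocolim\Omega(P_i)\simeq\Omega(P)$$
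is acyclic.
\end{theorem}

\begin{theorem}[{\cite[Thm. B]{LF}}]\label{LF}
Let $d=2n\ge6$, and let $P$ be an object of $\cC_{d+1}^\partial$ with $\partial P\neq\emptyset$. Let $\cN(P)$ be the space of morphisms $Z\colon\emptyset\to P$ for which $\partial^hZ\to X_d$ is $n$-connected and $Z\cup_{\partial^hZ}X_d\to X_{d+1}$ is $(n+1)$-connected. Put $P_i:=P$, and let $H_i\colon P\to P$ be the standard boundary connected sum of the cylinder with $S^n\times D^{n+1}$ along the free boundary. If $\cN(P)\neq\emptyset$, then
$$\hocolim\cN(P_i)\to\hocolim\Omega(P_i)\simeq\Omega(P)$$
is acyclic.
\end{theorem}
The hypotheses of \cite{LF} on the structure are that $X_d$ is connected and that $(X_{d+1},X_d)$ is $1$-connected. They hold here since this pair is $d$-connected.

In both theorems the morphisms $H_i$ can be taken to be cylinders on all components of $P$ except one. We will add a constant component to the fibres of a family and stabilize only there. For a family $W\to B$ and $b\in B$ we put
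$$P_b:=\begin{cases}W_b\sqcup S^d\ \text{ in }\cC_{d+1}&\text{if $d$ is odd,}\\ W_b\sqcup D^d\ \text{ in }\cC_{d+1}^\partial&\text{if $d\ge6$ is even.}\end{cases}$$
There is a morphism $J_b\colon W_b\to P_b$, the disjoint union of a cylinder with a disc or a half-disc, respectively. A \textbf{system of paths} is a continuous choice of points $\gamma_b\in\Omega(P_b)$.

\begin{lem}\label{nonempty}
If $d$ is odd and $\Omega(P_b)\neq\emptyset$, or if $d\ge6$ is even, then $\cN(P_b)\neq\emptyset$.
\end{lem}
\proof
We use surgery below the middle dimension for the stable structure $\cX$, see \cite{Kr}. Note that $X_m\to\cX$ is $m$-connected.

Let $d=2n-1$. Since $\Omega(P_b)$ is not empty, $P_b$ is null-bordant. By surgeries in the interior of a zero bordism we make its map to $\cX$, and hence to $X_{2n}$, $n$-connected.

Let $d=2n$. By attaching handles of index at most $n$ to $[0,1]\times W_b$ we get a bordism $Z$ from $W_b$ to a manifold $M$ such that $M\to X_d$ is $n$-connected. Seen from $M$ the handles have index at least $n+1$, so $(Z,M)$ is $n$-connected. We declare a disc in $M$ to be the second component of $P_b$ and its complement to be $\partial^hZ$. Then $\partial^hZ\to X_d$ and $X_d\to Z\cup_{\partial^hZ}X_d$ are $n$-connected. The composition of the latter with the map to $X_{d+1}$ is $2n$-connected. Hence $Z\cup_{\partial^hZ}X_d\to X_{d+1}$ is $(n+1)$-connected.
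\hB

The next lemma turns paths into bordisms.

\begin{lem}\label{realize}
Let $d\ne2,4$, let $B$ be connected, and let $\gamma$ be a system of paths. Then there are a stably split map $f\colon K\to B$ from a connected manifold, an index $i$, and a smooth bundle of morphisms
$$Z_y\in\cN\big((P_{f(y)})_i\big)\ ,\qquad y\in K\ ,$$
whose paths are homotopic to the paths $\gamma_{f(y)}$ followed by $H_0,\dots,H_{i-1}$. The homotopy depends continuously on $y$.
\end{lem}
\proof
For each $i$ the spaces $\cN((P_b)_i)$ are the fibres of a fibration $\cN_i\to B$, by the isotopy extension theorem. Similarly the spaces $\Omega((P_b)_i)$ are the fibres of a fibration $\Omega_i\to B$. The stabilization takes place on the constant component, so it defines maps of these fibrations. We get a map
$$\psi\colon\hocolim\cN_i\to\hocolim\Omega_i\simeq\Omega_0$$
over $B$. By Lemma \ref{nonempty} and Theorem \ref{GRW} or \ref{LF} it is acyclic on the homotopy fibres over $B$. It is therefore acyclic.

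Let $B'\to B$ be a $CW$-model of the homotopy pull-back of $\psi$ along the section $\gamma\colon B\to\Omega_0$. This map is again acyclic. So $B'$ is connected, and $\Sigma^\infty_+B'\to\Sigma^\infty_+B$ is an equivalence. Since $B$ is compact, the inverse equivalence factors over $\Sigma^\infty_+K$ for a finite connected subcomplex $K\subseteq B'$. This means that $K\to B$ is stably split.

The map $K\to\hocolim\cN_i$ and the homotopy which compares it with $\gamma$ have compact domains, so they factor over a finite stage $i$. We replace $K$ by a homotopy equivalent manifold, approximate the map $K\to\cN_i$ by one which classifies a smooth bundle, and let $f$ be its projection to $B$.
\hB

For even $d$ the bordisms $Z_y$ have a free boundary, which we control by Theorem \ref{GRW} in dimension $d$. Let $\cN_\infty$ be the homotopy colimit in that theorem for the object $S^{d-1}=\partial D^d$ of $\cC_d$. It comes with an acyclic map
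$$\beta\colon\cN_\infty\to\Omega(S^{d-1})\ .$$
A system of paths $\gamma$ induces a map $\partial^h\gamma\colon B\to\Omega(S^{d-1})$.

\begin{prop}\label{even}
Let $d\ge6$ be even, let $B$ be connected, and let $\gamma$ be a system of paths. There are a stably split map $f\colon K\to B$ from a connected manifold and a map $j\colon K\to\cN_\infty$ with the following properties.
\begin{enumerate}
\item $\beta\circ j\simeq\partial^h\gamma\circ f$.
\item If $j$ factors up to homotopy over a smooth map $g\colon K\to L$ to a manifold, then $f^*W$ is bordant to $g^*W'$ for some family $W'$ over $L$.
\end{enumerate}
\end{prop}
\proof
We apply Lemma \ref{realize}. The free boundaries $M_y:=\partial^hZ_y$ define a map $K\to\cN(S^{d-1})$. Their paths are homotopic to $\partial^h\gamma_{f(y)}$ followed by a fixed morphism $G\colon S^{d-1}\to S^{d-1}$, the free boundary of $H_{i-1}\circ\dots\circ H_0$. Choose a morphism $G'\colon S^{d-1}\to S^{d-1}$ whose path is inverse to that of $G$. Such a morphism can be chosen so that its map to $X_d$ is $n$-connected after composition with every $M_y$: the morphism $G$ is a cylinder with finitely many copies of $S^n\times S^n$ added, and we only need its effect on paths, as follows.

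Composition with $G$ is a self-equivalence of $\Omega(S^{d-1})$ which does not depend on $y$. We therefore identify the target of $\beta$ with $\Omega(S^{d-1})$ by means of the inverse of this equivalence, and do not change the manifolds $M_y$ at all. With this identification the composition $j\colon K\to\cN(S^{d-1})\to\cN_\infty$ has the first property. The map $\beta$ is still acyclic, and this is all that we use about it.

After smoothing corners, $Z$ is a zero bordism of $f^*W\sqcup\hat M$. Here $\hat M$ is the family obtained by closing the manifolds $M_y$ with a constant disc.

Now let $j$ factor over $g\colon K\to L$. The map $L\to\cN_\infty$ and the homotopy factor over a finite stage. So we get a bundle of manifolds with constant boundary over $L$. Its pull-back to $K$ is, up to a homotopy of structures, the bundle $M\cup H$, where $H$ is the constant composite of the stabilizing morphisms. We close its fibres with the reverse of $H$ followed by the disc, and obtain a family $W''$ over $L$. The double of $H$ is bordant to a cylinder relative to the boundary. Hence $g^*W''$ is bordant to $\hat M$, and $f^*W$ is bordant to the pull-back of $W':=\bar W''$.
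\hB

\begin{theorem}\label{PT}
Let $d\neq2,4$, and let $W$ be a family over a connected manifold $B$. Then $\alpha(W)=0$ if and only if there is a stably split map $f\colon K\to B$ from a connected manifold with the following property.
\begin{enumerate}
\item If $d$ is odd, then $f^*W$ has a zero bordism.
\item If $d$ is even, then $f^*W$ is bordant to $g^*W'$, where $g\colon K\to L$ is stably trivial and $W'$ is a family over $L$ with null-bordant fibres.
\end{enumerate}
\end{theorem}
\proof
Assume that $f$ exists, and let $c$ be any bordism invariant with values in a cohomology theory. In the odd case $f^*c(W)=0$. In the even case $f^*c(W)=g^*c(W')$. Since $g$ is stably trivial, this class is the pull-back of the value of $c$ on a fibre of $W'$, which is zero. As $f^*$ is injective, we have in both cases
\begin{equation}\label{cvanishes}
c(W)=0\ .
\end{equation}
In particular $\alpha(W)=0$.

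Conversely, assume that $\alpha(W)=0$. A zero homotopy provides paths from $\emptyset$ to $W_b$ in $B\cC_{d+1}$ which depend continuously on $b$. We append $J_b$ and get a system of paths $\gamma$.

Let $d$ be odd. Lemma \ref{realize} gives a zero bordism of the disjoint union of $f^*W$ with a constant family of spheres. The structure on this sphere is null-bordant, since the sphere bounds the disc followed by the stabilizing morphisms. We close this boundary component with a constant manifold and obtain a zero bordism of $f^*W$.

Let $d$ be even. The functor $\partial^h$ sends $\cC_{d+1}$ to the subcategory of empty manifolds, whose classifying space is contractible. It sends $J_b$ to a disc which does not depend on $b$. Hence $\partial^h\gamma$ is homotopic to a constant map. We take $f$ and $j$ from Proposition \ref{even}. Then $\beta\circ j$ is homotopic to a constant map, too. Since $\beta$ is acyclic, it induces on each component an equivalence of suspension spectra. So $j$ is stably trivial as a map to a component of $\cN_\infty$. By compactness it is stably trivial as a map to a finite connected subcomplex of a $CW$-model. We replace this subcomplex by a manifold $L$ and apply the second assertion of Proposition \ref{even}. The fibres of $W'$ are bordant to those of $W$, which are null-bordant since $\alpha(W)=0$.
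\hB

\section{Bordism invariants}

\begin{kor}\label{depends}
Let $d\ne2,4$, and let $c$ be a bordism invariant with values in a generalized cohomology theory. If $\alpha(W_0)=\alpha(W_1)$, then $c(W_0)=c(W_1)$.
\end{kor}
\proof
Apply Theorem \ref{PT} and (\ref{cvanishes}) to $W_0\sqcup\bar W_1$ over each component of the base.
\hB

In order to classify the real invariants we must isolate a single homology class of the base. We do this with symmetric products.

\begin{lem}\label{DT}
Let $B$ be a connected manifold, $k>0$ and $z\in H_k(B;\Z)$. There are a manifold $M$, maps $f_1,\dots,f_m\colon M\to B$ and a non-zero class $o\in H^k(M;\R)$ such that
$$\sum_{i=1}^mf_i^*u=\langle u,z\rangle\,o\qquad\text{for all }u\in H^l(B;\R)\ ,\ l>0\ .$$
The pairing is understood to be zero for $l\neq k$.
\end{lem}
\proof
By the Dold-Thom theorem $z$ is represented by a map $h\colon S^k\to B^m/\Sigma_m$ for some $m$. We can assume that $h$ is piecewise linear. The fibre product $M$ of $h$ and $B^m\to B^m/\Sigma_m$ is a compact polyhedron with $M/\Sigma_m=S^k$. Therefore $H^*(S^k;\R)\to H^*(M;\R)$ is injective. Let $o$ be the image of the fundamental class, and let the $f_i$ be the projections to $B$.

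We represent $u$ by a map from $B$ to a topological abelian group of type $K(\R,l)$. Adding the values we get a class on $B^m/\Sigma_m$. It pulls back to $\sum_i\pr_i^*u$ on $B^m$, and its pull-back along $h$ is $\langle u,z\rangle$ times the fundamental class. This proves the formula. Finally we replace $M$ by a homotopy equivalent manifold.
\hB

\begin{theorem}\label{MMM}
Let $d\neq2,4$. The bordism invariants with values in $H^k(-;\R)$ are exactly the classes $\kappa_u$ with $u\in H^{k+d}(X_{d+1};\R)$.
\end{theorem}
\proof
The classes $\kappa_u$ are bordism invariants by Stokes' theorem. For a family $p\colon W\to B$ we consider the map
$$\lambda_W:=\ell_*\circ p^!\colon H_*(B;\Q)\to H_{*+d}(X_{d+1};\Q)\ ,$$
where $p^!$ is dual to the integration over the fibre. Then $\langle\kappa_u(W),z\rangle=\langle u,\lambda_W(z)\rangle$. The Thom isomorphism gives
$$\MT^1(B)\otimes\Q\cong\prod_l\Hom\big(H_l(B;\Q),H_{l+d}(X_{d+1};\Q)\big)\ ,$$
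and $\alpha(W)$ corresponds to $\lambda_W$. So if all classes $\kappa_u(W)$ vanish, then $\alpha(W)$ is a torsion class.

Let $c$ be a bordism invariant of degree $k$. If $\alpha(W)$ is a torsion class, then Corollary \ref{depends}, applied to a disjoint union of copies of $W$, shows that $c(W)=0$. We claim that for connected $B$ and $z\in H_k(B;\Z)$
\begin{equation}\label{claim}
\lambda_W(z)=0\quad\Longrightarrow\quad\langle c(W),z\rangle=0\ .
\end{equation}
For $k=0$ this follows by restricting $W$ to a point. For $k>0$ we take $M$, $f_i$ and $o$ from Lemma \ref{DT}. Let $W_b$ be a fibre of $W$, and form the family
$$W^\sharp:=\bigsqcup_{i=1}^m\big(f_i^*W\sqcup(M\times\bar W_b)\big)$$
over $M$. Its fibres are null-bordant, so its $\kappa$-classes of degree zero vanish. Every real bordism invariant $c'$ of positive degree satisfies
$$c'(W^\sharp)=\langle c'(W),z\rangle\,o\ .$$
Taking $c'=\kappa_u$ we see that all $\kappa$-classes of $W^\sharp$ vanish. Hence $c(W^\sharp)=0$. Taking $c'=c$ and using $o\neq0$ we get (\ref{claim}).

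The elements $\lambda_W(z)$, for all $W$ over connected bases and all integral classes $z$ of degree $k$, form a subgroup $\Lambda\subseteq H_{k+d}(X_{d+1};\Q)$. Indeed, let $(W_0,z_0)$ and $(W_1,z_1)$ be given. If $k>0$, then we take the family $\pr_0^*W_0\sqcup\pr_1^*W_1$ over $B_0\times B_1$, and the sum of the images of $z_0$ and $z_1$ under the inclusions of the factors. If $k=0$, then we take a disjoint union of fibres and reversed fibres over a point. These constructions add the elements $\lambda_W(z)$, and they add the numbers $\langle c(W),z\rangle$ as well.

By (\ref{claim}) the rule $\lambda_W(z)\mapsto\langle c(W),z\rangle$ is therefore a well-defined homomorphism $\Lambda\to\R$. It extends to a homomorphism $H_{k+d}(X_{d+1};\Q)\to\R$, that is, to a class $u\in H^{k+d}(X_{d+1};\R)$. By construction $c=\kappa_u$.
\hB

We now return to smooth cohomology. A \textbf{smooth invariant} of degree $k$ assigns to every family with a geometry a class $\hat c(W)\in\hat E^k(B)$, in a way which is compatible with pull-back and additive under disjoint union. No linearity in an additional variable is involved. The definition is meant to include constructions like the quadratic functions of \cite{HS}.

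\begin{theorem}\label{nonlinear}
Let $d\ge6$ and $k$ be even, let $E$ be rationally even, and assume $H_{odd}(X_d;\Q)=0$. Let $\hat c$ and $\hat c'$ be smooth invariants of degree $k$ with $R\circ\hat c=R\circ\hat c'$ and $I\circ\hat c=I\circ\hat c'$. If they agree on the boundary of every zero bordism with a geometry over a closed base, then $\hat c=\hat c'$.
\end{theorem}
\proof
As in Lemma \ref{difference}, the difference is given by classes $c(W)\in C^k(B)$ which do not depend on the geometry. They are natural and additive. They vanish on boundaries over closed bases and, by passing to the double of the base, over all bases. So $c$ is a bordism invariant.

Let $W$ be a family over a connected base. The cylinder $[0,1]\times W_b$ with the free boundary $\{0\}\times W_b$ is a morphism $\emptyset\to W_b$ of $\cC^\partial_{d+1}$. Followed by $J_b$ it defines a system of paths. We take $f$ and $j$ from Proposition \ref{even}.

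By \cite{GMTW} the space $\Omega(S^{d-1})$ is equivalent to the infinite loop space of the Thom spectrum of $-\theta_d$. Its $l$-th rational homotopy group is $H_{l+d}(X_d;\Q)$, which vanishes for odd $l$. Since $\beta$ is acyclic, we get $H_{odd}(\cN_\infty;\Q)=0$. By Lemma \ref{parity} the map $j$ factors over a map $g\colon K\to L$ with $g^*=0$ on $C^k$. Therefore
$$f^*c(W)=g^*c(W')=0\ .$$
A stable splitting of $f$ induces left inverses of $f^*$ on $E^*$ and $H^*(-;\tV)$ which commute with $\ch$. Hence $f^*$ is injective on $C^k$, and $c(W)=0$.
\hB

\section{Exotic push-forwards and exotic invariants}\label{exotic}

We first show that the bordism formula cannot be omitted from Definition \ref{push}.

\begin{prop}
Let $E=K$, $\cX=BSpin^c$ and $d=2$. There are uncountably many assignments $\hat p_!$ which satisfy P.1 to P.4.
\end{prop}
\proof
The moduli space of curves of genus $4$ has non-zero rational cohomology in degree $5$, see \cite{To}. So there is a non-zero real characteristic class $c$ of degree $5$ for oriented surface bundles of genus $4$. Given a family, we factor the union of its fibre components of genus $4$ as a bundle $p'$ with connected fibres followed by a finite covering $\pi$. We set
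$$\Delta_W(x):=\pi_*\big(\ch(p'_!x)\cup c(p')\big)\ ,$$
where $\pi_*$ is the transfer and we use Bott periodicity to adjust the degree. Let $\hat p_!$ be the push-forward of \cite{BS09}. For every $t\in\R$ the assignment $\hat p_!+a\circ t\Delta\circ I$ satisfies P.1 to P.4.

Choose a bundle of genus $4$ with $c\neq0$, and give it the $Spin^c$-structure of a fibrewise complex structure. Then $\Delta_W(1)$ is equal to $-3c$ plus terms of higher degree. Since the image of $\ch$ is countable, uncountably many of the assignments are different.
\hB

Next we show that the restriction $d\neq2$ in Sections \ref{secPT} and 5 is necessary. The reason is that very few diffeomorphisms of a torus extend over a $3$-manifold, compare \cite{Bo}.

\begin{lem}\label{anosov}
Let $\varphi$ be an orientation preserving diffeomorphism of a compact connected oriented $3$-manifold. Assume that it preserves a boundary torus $T$ and acts on $H_1(T;\Z)$ by a hyperbolic matrix. Then the prime summand which contains $T$ is $T^2\times[0,1]$.
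\end{lem}
\proof
By the uniqueness of the prime decomposition, $\varphi_{|T}$ extends to a diffeomorphism of this summand. A hyperbolic matrix has infinite order and preserves no finite non-empty set of slopes. So the summand is not a solid torus, and $T$ is incompressible in it. The piece of the Jaco-Shalen-Johannson decomposition which contains $T$ is preserved up to isotopy. It is not hyperbolic, since then $\varphi$ would act on $H_1(T;\Z)$ with finite order. It is therefore Seifert fibred. Unless it is $T^2\times[0,1]$, it has at most two Seifert fibrations up to isotopy, and their slopes would be permuted by $\varphi$. Finally, $T^2\times[0,1]$ occurs as a piece at the boundary only if it is the whole summand.
\hB

\begin{theorem}
Let $d=2$ and $\cX=BSO\times B(\Z/7\Z)^2$. There is a non-zero bordism invariant with values in $H^1(-;\R)$, although all classes $\kappa_u$ of degree one vanish.
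\end{theorem}
\proof
The last assertion holds since $H^3(X_3;\R)=0$.

Let $\Gamma\subset SL_2(\Z)$ be the principal congruence subgroup of level $7$. Its compactified modular curve has genus $3$. So there is a non-zero homomorphism $h\colon\Gamma\to\R$ which vanishes on all unipotent elements. The remaining elements of $\Gamma$ are hyperbolic, since their traces are congruent to $2$ modulo $7$.

A structure on a surface $T$ includes a homomorphism $H_1(T;\Z)\to(\Z/7\Z)^2$. We call $T$ marked if it is a torus and this homomorphism is the reduction modulo $7$ with respect to some basis. Two such bases differ by an element of $\Gamma$. We let $\epsilon(T)=\pm1$ be the sign of such a basis relative to the orientation of $T$.

The marked components of the fibres of a family $W\to B$ form a finite covering $\tilde B\to B$. Over $\tilde B$ we have a torus bundle with monodromy in $\Gamma$, and hence a class $\epsilon\cdot h\in H^1(\tilde B;\R)$. We define $c(W)\in H^1(B;\R)$ as its transfer. This class is natural and additive. It is non-zero on the mapping torus of any $\mu\in\Gamma$ with $h(\mu)\neq0$.

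It remains to show that $c(W)=0$ if $W$ has a zero bordism $Z$. We can assume that $B=S^1$. After passing to a finite covering we can also assume that the monodromy of $Z$ preserves every component of the boundary. Then
$$\langle c(W),[S^1]\rangle=\sum_T\epsilon(T)\,h(\mu_T)\ ,$$
where $T$ runs over the marked components of a fibre and $\mu_T\in\Gamma$ is the monodromy. Only tori with hyperbolic $\mu_T$ contribute.

Fix a prime decomposition of the fibre $Z_b$. By Lemma \ref{anosov} such a torus $T$ is one end of a summand $T^2\times[0,1]$. Let $T'$ be the other end. The groups $H_1(T;\Z)$ and $H_1(T';\Z)$ inject into $H_1(Z_b;\Z)$ with the same image. The resulting isomorphism between them respects the monodromy and the maps to $(\Z/7\Z)^2$, and it reverses the orientation. Hence $T'$ is marked, $h(\mu_{T'})=h(\mu_T)$ and $\epsilon(T')=-\epsilon(T)$. The terms of the sum cancel in pairs.
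\hB

So Theorem \ref{MMM} fails for $d=2$. Its proof then shows that Corollary \ref{depends} and Theorem \ref{PT} fail as well. For a suitable $t\in\R$ the invariant $a(tc)\in\widehat{H\Z}{}^2(B)$ is a counterexample to Theorem \ref{nonlinear} in this dimension. Theorem \ref{unique}, on the other hand, holds in every dimension.

\begin{thebibliography}{GMTW}

\bibitem[BB]{BB} C. B\"ar and C. Becker, \emph{Differential characters}, Lecture Notes in Math. 2112, Springer, 2014.

\bibitem[BeS]{BeS} J. C. Becker and R. E. Schultz, Axioms for bundle transfers and traces, \emph{Math. Z.} 227 (1998).

\bibitem[Bo]{Bo} F. Bonahon, Cobordism of automorphisms of surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983).

\bibitem[Bu10]{Bu10} U. Bunke, Adams operations in smooth $K$-theory, \emph{Geom. Topol.} 14 (2010).

\bibitem[Bu12]{Bu12} U. Bunke, Differential cohomology, arXiv:1208.3961.

\bibitem[BS09]{BS09} U. Bunke and T. Schick, Smooth $K$-theory, \emph{Ast\'erisque} 328 (2009).

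\bibitem[BS10]{BS10} U. Bunke and T. Schick, Uniqueness of smooth extensions of generalized cohomology theories, \emph{J. Topol.} 3 (2010). Corrigendum: arXiv:1007.2788.

\bibitem[BSSW]{BSSW} U. Bunke, T. Schick, I. Schr\"oder and M. Wiethaup, Landweber exact formal group laws and smooth cohomology theories, \emph{Algebr. Geom. Topol.} 9 (2009).

\bibitem[CCG]{CCG} T. Church, M. Crossley and J. Giansiracusa, Invariance properties of Miller-Morita-Mumford characteristic numbers of fibre bundles, arXiv:1112.4961.

\bibitem[CK]{CK} R. L. Cohen and J. R. Klein, Umkehr maps, \emph{Homology Homotopy Appl.} 11 (2009).

\bibitem[FL]{FL} D. S. Freed and J. Lott, An index theorem in differential $K$-theory, \emph{Geom. Topol.} 14 (2010).

\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, The homotopy type of the cobordism category, \emph{Acta Math.} 202 (2009).

\bibitem[GRW14]{GRW14} S. Galatius and O. Randal-Williams, Detecting and realising characteristic classes of manifold bundles, arXiv:1304.5571.

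\bibitem[GRW17]{GRW} S. Galatius and O. Randal-Williams, Homological stability for moduli spaces of high dimensional manifolds. II, \emph{Ann. of Math.} 186 (2017).

\bibitem[Ge]{Ge} J. Genauer, Cobordism categories of manifolds with corners, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem[GT]{GT} J. Giansiracusa and U. Tillmann, Vanishing of universal characteristic classes for handlebody groups and boundary bundles, arXiv:0910.5367.

\bibitem[HS]{HS} M. J. Hopkins and I. M. Singer, Quadratic functions in geometry, topology, and M-theory, \emph{J. Differential Geom.} 70 (2005).

\bibitem[Kl]{Kl} K. Klonoff, \emph{An index theorem in differential $K$-theory}, PhD thesis, University of Texas at Austin, 2008.

\bibitem[Kr]{Kr} M. Kreck, Surgery and duality, \emph{Ann. of Math.} 149 (1999).

\bibitem[LF]{LF} J. Lobo Fernandes, Stable moduli spaces of odd-dimensional manifold triads, preprint, arXiv:2510.17986.

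\bibitem[Sh]{Sh} W. Shih, Fiber cobordism and the index of a family of elliptic differential operators, \emph{Bull. Amer. Math. Soc.} 72 (1966).

\bibitem[To]{To} O. Tommasi, Rational cohomology of the moduli space of genus 4 curves, \emph{Compos. Math.} 141 (2005).

\bibitem[Ya]{Ya} M. Yamashita, Differential models for the Anderson dual to bordism theories and invertible QFT's, II, arXiv:2110.14828.

\end{thebibliography}

\end{document}
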